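\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb}
\newcommand{\Sd}{{\mathbb{S}^2}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Two thin straps raise the Neumann eigenvalue of a large spherical cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bucur, Laugesen, Martinet and Nahon that large caps in $\Sd$ fail to maximize the first positive Neumann eigenvalue among open sets of the same area. The competitor is a slightly smaller cap with two thin straps, a shape for which those authors gave heuristic and numerical evidence. The proof uses Fourier series, Wirtinger's inequality and the trace inequality, and it covers every area from $73\%$ of the sphere upward.
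\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be a connected Lipschitz open subset of the unit sphere $\Sd\subset\R^3$. The Neumann Laplacian on $\Om$ has eigenvalues $0=\mu_0(\Om)<\mu_1(\Om)\le\cdots$, and
\[
\mu_1(\Om)=\min\left\{\frac{\int_\Om|\nabla u|^2}{\int_\Om u^2}\;:\;u\in H^1(\Om)\setminus\{0\},\ \int_\Om u=0\right\}.
\]
Denote by $B_\theta$ the open cap of geodesic radius $\theta$ centered at the north pole. In view of the Szeg\H{o}--Weinberger theorem in the plane \cite{We56}, one asks whether
\begin{equation}\label{SW}
\mu_1(\Om)\le\mu_1(B_\theta)\qquad\text{when }|\Om|=|B_\theta|.
\end{equation}

Ashbaugh and Benguria \cite{AB95} established \eqref{SW} for subsets of a hemisphere, and Bucur, Martinet and Nahon \cite{BMN22} weakened that hypothesis. For simply connected domains, the inequality is due to Bandle \cite{Ba72} up to half the area of the sphere, to Langford and Laugesen \cite{LL23} up to $94\%$, and to Provenzano and Savo \cite{PS26} for all areas.

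For general domains \eqref{SW} is false. After numerical work of Martinet \cite{Ma23}, Bucur, Laugesen, Martinet and Nahon \cite{BLMN} disproved it for all $\theta\in(\Theta-\delta,\pi)$, with an unspecified $\delta>0$. Here $\Theta$ is the unique radius at which $\mu_1(B_\Theta)\sin^2\Theta=1$; by \cite[Propositions 3.1 and 4.2]{LL23},
\begin{equation}\label{Theta}
0.70\pi<\Theta<0.71\pi .
\end{equation}
Their proof perforates the cap with four small ellipses. It rests on a two-scale expansion of a multiple eigenvalue, and needs a further argument near $\Theta$. Hu, Liu, Wu and Zou \cite{HLWZ} carried the perforation method to higher dimensions. Provenzano and Savo \cite{PS26} found annular counterexamples from the asymptotics of Legendre functions, but these occur only above about $98.77\%$ of the area of the sphere.

The aim of this note is an elementary proof of the full theorem of \cite{BLMN}, with an explicit $\delta$.

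\begin{theorem}\label{main}
Let $\delta=0.05\pi$. For every $\theta\in(\Theta-\delta,\pi)$ there is a connected Lipschitz open set $\Om_\theta\subset\Sd$ such that
\[
|\Om_\theta|=|B_\theta|\qquad\text{and}\qquad\mu_1(\Om_\theta)>\mu_1(B_\theta).
\]
More generally, such a set exists for every $\theta\in(\pi/2,\pi)$ satisfying
\begin{equation}\label{short}
(\pi-\theta)\sqrt{\mu_1(B_\theta)}<\frac\pi2 ,
\end{equation}
and this condition holds for all $\theta\in[0.65\pi,\pi)$.
\end{theorem}

The set $\Om_\theta$ is a ``helmet'': we trim a thin rim from $B_\theta$ and spend its area on two straps crossing at the south pole. This shape comes from \cite[Section 5]{BLMN}, as do condition \eqref{short} and the quantity $\kappa$ in \eqref{kappa} below. There they appear in a formal computation, modeled on Arrieta's expansion for thin channels \cite{Ar95} (see also \cite{JK09}), and the positivity of $\kappa$ on the whole range is observed only numerically.

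The point of our argument is that no such expansion has to be justified. We bound the quadratic form $\int(|\nabla u|^2-\mu_1(B_\theta)u^2)$ from below directly. On the trimmed cap, only the first Fourier mode in longitude can make it negative. Continuing that mode across the rim as a constant along meridians, in the manner of Weinberger \cite{We56}, bounds the loss by the very definition of $\mu_1(B_\theta)$. On the straps, a one-dimensional inequality produces a larger gain. The eigenfunctions of the cap are never used, and all radii are treated at once.

\subsection*{Open problems}
The method gives nothing when \eqref{short} fails, which according to \cite[Section 5]{BLMN} happens below $\theta\simeq0.61\pi$. Does \eqref{SW} fail for every $\theta>\pi/2$? Does it hold for every $\theta\le\pi/2$?

\subsection*{Overview}
Section \ref{sec_cap} splits a function on a cap into Fourier modes. Section \ref{sec_helmet} proves the lower bound on helmets, from which the theorem is deduced in Section \ref{sec_main}. Two facts from one-variable calculus are checked in Section \ref{sec_calc}.

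\section{Structure of the low frequencies on a cap}\label{sec_cap}

We use coordinates $x=(\sin t\cos\phi,\sin t\sin\phi,\cos t)$, so that $B_a=\{t<a\}$ and $|\nabla u|^2=(\partial_tu)^2+(\partial_\phi u)^2/\sin^2t$. Recall that $\mu_1(\Sd)=2$, with the coordinate functions as eigenfunctions.

Expand $u\in H^1(B_a)$ in a Fourier series with respect to $\phi$. Distinct frequencies are orthogonal both in $L^2(B_a)$ and for the Dirichlet integral. Isolating frequency one, we write
\begin{equation}\label{split}
u=v+w,\qquad v=f_1(t)\cos\phi+f_2(t)\sin\phi ,
\end{equation}
where $w$ collects all the other frequencies.

\begin{lemma}\label{lem_cap}
(a) If $0<a<\pi$ and $u\in H^1(B_a)$ has mean zero, then
\[
\int_{B_a}|\nabla v|^2\ge\int_{B_a}v^2\qquad\text{and}\qquad\int_{B_a}|\nabla w|^2\ge2\int_{B_a}w^2 .
\]

(b) If $\pi/2<\theta<\pi$, then $1\le\mu_1(B_\theta)<2$.
\end{lemma}

\begin{proof}
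Since $|\nabla u|^2\ge(\partial_\phi u)^2$, a nonzero mode of frequency $m$ has Rayleigh quotient at least $m^2$. For (a) it remains to treat the radial mode $h=h(t)$, which has mean zero on $B_a$. Extend it to $\Sd$ by the constant $h(a)$, and let $c$ be the mean of the extension. Then
\[
\int_{B_a}|\nabla h|^2=\int_\Sd|\nabla h|^2\ge2\int_\Sd(h-c)^2\ge2\int_{B_a}(h-c)^2\ge2\int_{B_a}h^2 .
\]
The lower bound in (b) follows from (a). For the upper bound, $x_1$ has mean zero on $B_\theta$, and Green's formula gives
\[
\int_{B_\theta}\big(|\nabla x_1|^2-2x_1^2\big)=\int_{\partial B_\theta}x_1\,\partial_tx_1=\pi\sin^2\theta\cos\theta<0 .\qedhere
\]
\end{proof}

\section{A lower bound on helmet domains}\label{sec_helmet}

\subsection{Statement of the result}
Fix $\theta\in(\pi/2,\pi)$ satisfying \eqref{short}, and put
\[
k=\sqrt{\mu_1(B_\theta)},\qquad s=\pi-\theta,\qquad Q_U(u)=\int_U\big(|\nabla u|^2-k^2u^2\big).
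\]
Thus $1\le k^2<2$ and $0<ks<\pi/2$. Below, $o(1)$ refers to $\e\to0$. All constants and error terms may depend on $\theta$, but are uniform in everything else.

For small $\e>0$ define
\[
\Om^\e=B_a\cup\{|x_1|<\e\}\cup\{|x_2|<\e\},
\]
with $a=a(\e)\in(\pi/2,\theta)$ chosen so that $|\Om^\e|=|B_\theta|$. Such an $a$ exists by continuity: each band has area $4\pi\e$, so the area is too small for $a=\pi/2$, and it is too large for $a=\theta$. Moreover $|B_\theta\setminus B_a|\le8\pi\e$, and hence $a\to\theta$. The set $\Om^\e$ is open, connected and Lipschitz, its complement being four disjoint curvilinear triangles whose angles tend to $\pi/2$.

\begin{proposition}\label{prop}
Let $\e>0$ be small enough. Then $Q_{\Om^\e}(u)>0$ for every nonzero $u\in H^1(\Om^\e)\cap C^\infty(\Om^\e)$ with $\int_{B_a}u=0$.
\end{proposition}

We need two elementary facts, both proved in Section \ref{sec_calc}. The first is
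\begin{equation}\label{kappa}
\kappa:=k\cot(ks)-s\left(\frac1{\sin^2s}-k^2\right)>0 .
\end{equation}
Its two terms will be the gain on the straps and the loss on the cap. The second fact is the following.

\begin{lemma}\label{lem_1d}
Suppose $0<k\ell<\pi/2$, and let $f\in H^1(-\ell,\ell)$ have endpoint values $f(\pm\ell)=E\pm A$. Then
\[
\int_{-\ell}^\ell\big(f'^2-k^2f^2\big)\ge2k\big(A^2\cot(k\ell)-E^2\tan(k\ell)\big).
\]
If $A=E=0$, the inequality is strict unless $f\equiv0$.
\end{lemma}

\subsection{Coordinates on the straps}
The straps are $S_j=\{|x_j|<\e\}\setminus B_a$ for $j=1,2$. The first is swept out by the circular arcs
\[
\gamma_y(\tau)=\big(y,\ \sqrt{1-y^2}\,\sin\tau,\ -\sqrt{1-y^2}\,\cos\tau\big),\qquad|y|<\e,\quad|\tau|\le\ell(y),
\]
where $\sqrt{1-y^2}\cos\ell(y)=\cos(\pi-a)$. The second is obtained by exchanging $x_1$ and $x_2$. In these coordinates the area element is $dy\,d\tau$, and $\ell(y)=s+o(1)$. Since $|S_1\cap S_2|=O(\e^2)$, the area constraint gives
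\begin{equation}\label{area}
|B_\theta\setminus B_a|=|S_1\cup S_2|=8s\e+o(\e).
\end{equation}

On $S_j$ the vector field $\partial_\tau$ is $\pm e_j\times x$, so $\partial_\tau u$ is, up to sign, the $j$-th component of $x\times\nabla u$. This vector has length $|\nabla u|$. Hence on $S_1\cap S_2$ the squares of the two $\tau$-derivatives add up to at most $|\nabla u|^2$. Counting the term $-k^2u^2$ twice there only lowers the integral, and so
\begin{equation}\label{cross}
Q_{S_1\cup S_2}(u)\ge J_1+J_2,\qquad J_j:=\iint_{S_j}\big((\partial_\tau u)^2-k^2u^2\big)\,d\tau\,dy .
\end{equation}

\subsection{Proof of Proposition \ref{prop}}
On $B_a$ write $u=v+w$ as in \eqref{split}, so that $Q_{B_a}(u)=Q_{B_a}(v)+Q_{B_a}(w)$. Set
\[
b=(b_1,b_2)=(f_1(a),f_2(a)),\qquad\|w\|^2=\int_{B_a}\big(|\nabla w|^2+w^2\big).
\]

\subsubsection*{The cap}
Lemma \ref{lem_cap}(a) says that $\int_{B_a}w^2\le\frac13\|w\|^2$. Therefore
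\begin{equation}\label{est_w}
Q_{B_a}(w)=\|w\|^2-(1+k^2)\int_{B_a}w^2\ge\frac{2-k^2}3\,\|w\|^2 .
\end{equation}
Extend $v$ to $B_\theta$ by setting $v=b_1\cos\phi+b_2\sin\phi$ for $a\le t<\theta$. The extension belongs to $H^1(B_\theta)$ and has mean zero, so $Q_{B_\theta}(v)\ge0$ by the definition of $k$. Using \eqref{area} and $\sin\theta=\sin s$, we get
\begin{equation}\label{est_v}
\begin{split}
Q_{B_a}(v)\ge-Q_{B_\theta\setminus B_a}(v)
&=-\frac{|b|^2}2\int_{B_\theta\setminus B_a}\left(\frac1{\sin^2t}-k^2\right)\\
&=-4\e|b|^2\left[s\left(\frac1{\sin^2s}-k^2\right)+o(1)\right].
\end{split}
\end{equation}

\subsubsection*{The straps}
The endpoints $p_\pm(y)=\gamma_y(\pm\ell(y))$ lie on $\partial B_a$, at longitudes $\pm\pi/2+O(\e)$. Hence
\[
u(p_\pm)=\pm b_2+r_\pm,\qquad\text{where }|r_\pm|\le C\e|b|+|w(p_\pm)| .
\]
For small $\e$, the number $k\ell(y)=ks+o(1)$ stays in a compact subset of $(0,\pi/2)$. Apply Lemma \ref{lem_1d} to $f=u\circ\gamma_y$, for which $A=b_2+\frac12(r_+-r_-)$ and $E=\frac12(r_++r_-)$. Since $\kappa>0$, Young's inequality yields
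\begin{align*}
\int_{-\ell(y)}^{\ell(y)}\big(f'^2-k^2f^2\big)
&\ge2k\cot(k\ell(y))\,b_2^2-C|b_2|\big(|r_+|+|r_-|\big)-C\big(r_+^2+r_-^2\big)\\
&\ge\big(2k\cot(ks)-\kappa\big)\,b_2^2-C\big(r_+^2+r_-^2\big).
\end{align*}

As $y$ ranges over $(-\e,\e)$, the points $p_\pm(y)$ trace a set $\Gamma\subset\partial B_a$ of length $O(\e)$, on which $dy$ is bounded by arclength. By Cauchy--Schwarz and the continuity of the trace map $H^1(B_a)\to L^4(\partial B_a)$ (see \cite[Theorem 5.36]{AF03}),
\[
\int_\Gamma w^2\le C\sqrt\e\,\|w\|_{L^4(\partial B_a)}^2\le C\sqrt\e\,\|w\|^2 .
\]
The constant does not depend on $\e$, because the maps $(t,\phi)\mapsto(t\theta/a,\phi)$ from $B_a$ onto $B_\theta$ are uniformly bi-Lipschitz. Integrating in $y$, we find
\[
J_1\ge\e\big(4k\cot(ks)-2\kappa\big)\,b_2^2-C\e^3|b|^2-C\sqrt\e\,\|w\|^2 .
\]
The same bound holds for $J_2$ with $b_1$ in place of $b_2$. By \eqref{cross},
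\begin{equation}\label{est_S}
Q_{S_1\cup S_2}(u)\ge\e\big(4k\cot(ks)-2\kappa-o(1)\big)|b|^2-C\sqrt\e\,\|w\|^2 .
\end{equation}

\subsubsection*{Conclusion}
Adding \eqref{est_w}, \eqref{est_v} and \eqref{est_S} gives
\[
Q_{\Om^\e}(u)\ge\e\big(2\kappa-o(1)\big)|b|^2+\left(\frac{2-k^2}3-C\sqrt\e\right)\|w\|^2 .
\]
For small $\e$ both coefficients are positive, so we are done unless $b=0$ and $w=0$.

In that case $u=v$ on $B_a$, and $u$ has zero trace on $\partial B_a$. Extending $u|_{B_a}$ by zero and using $\mu_1(\Sd)=2$, we get $Q_{B_a}(u)\ge(2-k^2)\int_{B_a}u^2$. Also, the last assertion of Lemma \ref{lem_1d} gives $J_j>0$ unless $u$ vanishes on $S_j$, in which case $J_j=0$. Since $u\not\equiv0$, we again have $Q_{\Om^\e}(u)>0$. \qed

\section{Proof of the main result, Theorem \ref{main}}\label{sec_main}

Suppose $\theta\in(\pi/2,\pi)$ satisfies \eqref{short}, and let $\Om_\theta=\Om^\e$ with $\e$ as in Proposition \ref{prop}. Let $u_1$ be an eigenfunction for $\mu_1(\Om^\e)$, and let $c$ be its mean over $B_a$. The proposition applies to $u_1-c$. Since $u_1$ has mean zero on $\Om^\e$,
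\[
0<Q_{\Om^\e}(u_1-c)=\big(\mu_1(\Om^\e)-k^2\big)\int_{\Om^\e}u_1^2-k^2c^2|\Om^\e| .
\]
Hence $\mu_1(\Om_\theta)>k^2=\mu_1(B_\theta)$.

If $\theta\in[0.65\pi,\pi)$, then by Lemma \ref{lem_cap}(b) the left side of \eqref{short} is less than $0.35\sqrt2\,\pi<\pi/2$. By \eqref{Theta}, this range of $\theta$ contains $(\Theta-0.05\pi,\pi)$. \qed

\begin{remark}\rm
A smooth boundary can be arranged afterwards. After stereographic projection, \cite[Lemma 3.1]{HLWZ} provides smooth domains that exhaust $\Om_\theta$ and whose Neumann eigenvalues converge to those of $\Om_\theta$. Their area is restored by flowing for a time $o(1)$ along a fixed smooth vector field $X$ with $\int_{\Om_\theta}\operatorname{div}X>0$. This changes $\mu_1$ by a factor $1+o(1)$, so the strict inequality survives.
\end{remark}

\section{Proof of inequality \eqref{kappa} and Lemma \ref{lem_1d}}\label{sec_calc}

\subsection*{Proof of inequality \eqref{kappa}}
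The function $G(x)=x^2+x\cot x$ increases on $(0,\pi/2)$. Indeed,
\[
G'(x)=\frac{\sin2x-2x\cos2x}{2\sin^2x},
\]
and the numerator vanishes at $0$ and has derivative $4x\sin2x>0$. Since $s\le ks<\pi/2$ and $0<s\cot s<1$, it follows that
\[
s\kappa=G(ks)-\frac{s^2}{\sin^2s}\ge G(s)-\frac{s^2}{\sin^2s}=s\cot s-(s\cot s)^2>0 .
\]

\subsection*{Proof of Lemma \ref{lem_1d}}
The function
\[
F(\tau)=A\,\frac{\sin k\tau}{\sin k\ell}+E\,\frac{\cos k\tau}{\cos k\ell}
\]
solves $F''+k^2F=0$, and $h=f-F$ vanishes at $\pm\ell$. Integration by parts gives
\[
\int_{-\ell}^\ell\big(f'^2-k^2f^2\big)=\big[FF'\big]_{-\ell}^\ell+\int_{-\ell}^\ell\big(h'^2-k^2h^2\big).
\]
The boundary term equals $2k\big(A^2\cot(k\ell)-E^2\tan(k\ell)\big)$. By Wirtinger's inequality, the last integral is at least $\big(\frac{\pi^2}{4\ell^2}-k^2\big)\int_{-\ell}^\ell h^2$, which is positive unless $h\equiv0$. \qed

\end{document}
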